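\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}
\title{The multiplicative constant for Fox-$H$ kernel determinants\\ and uniform large gap asymptotics for the Meijer-$G$ kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the large gap asymptotics, including the multiplicative constant, for Fox-$H$ kernels with complex parameters. The constant is expressed in terms of Barnes double gamma functions. For the Meijer-$G$ kernel it reduces to the constant of Charlier, Lenells and Mauersberger. We deduce this result from a second formula, whose error term is of optimal order and involves only an absolute constant. For the Meijer-$G$ processes arising from products of Ginibre or truncated unitary matrices, this formula is uniform in the number of factors and in all other parameters.
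\end{abstract}

\section{Introduction and main results}
Many hard edge limits in random matrix theory are determinantal point processes whose kernel is a double contour integral of Gamma functions. A prominent example is the Meijer-$G$ process \cite{BGS,KZ,KKS}. The probability that it leaves a long interval $[0,s]$ empty was studied in \cite{CGS,CLM1}, and the multiplicative constant in the asymptotics was found by Charlier, Lenells and Mauersberger \cite{CLM2}. We improve the main theorem of \cite{CLM2} in two directions. We allow any number of Gamma functions, with arbitrary scales and complex shifts, on both sides of the contours. We also let the parameters vary freely with $s$.

\paragraph{The kernels.} All kernels in this paper have the form
\begin{equation}\label{kernel}
\K(x,y)=\int_\gamma\frac{dz}{2\pi i}\int_{\tilde\gamma}\frac{dz'}{2\pi i}\,\frac{F(z)}{F(z')}\,\frac{x^{-z}y^{z'-1}}{z'-z},\qquad x,y>0.
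\end{equation}
A real shift of the argument of $F$ only conjugates $\K$. After such a shift, $\ln F$ will always be analytic near $i\R$. The contours $\gamma$ and $\tilde\gamma$ run upwards in the left and right half-planes, respectively. They end along the diagonals $|\re z|=|\im z|$, and $\ln F$ is analytic on and between them. When $\K$ defines a point process, the Fredholm determinant $\det(1-\K|_{[0,s]})$ is the probability of a gap on $[0,s]$.

The Meijer-$G$ kernel is obtained for
\begin{equation}\label{meijer}
F(z)=\frac{\Gamma(z)\prod_{k=1}^q\Gamma(1+\mu_k-z)}{\prod_{j=1}^r\Gamma(1+\nu_j-z)},\qquad r>q\ge0,\quad \nu_j,\mu_k>-1.
\end{equation}
By a \emph{Fox-$H$ kernel} we mean \eqref{kernel} with
\begin{equation}\label{fox}
F(z)=\frac{F_1(z)}{F_2(-z)},\qquad F_k(z)=\prod_j\Gamma(\alpha_{kj}z+a_{kj})^{\ell_{kj}},\qquad \alpha_{kj}>0,\quad \re a_{kj}>0,\quad \ell_{kj}\in\R,
\end{equation}
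where the products are finite. If all $\ell_{kj}=\pm1$, then $\K$ is built from Fox $H$-functions.

\paragraph{Large gap asymptotics.} Fix the parameters in \eqref{meijer} and put $\rho=1/(1+r-q)$. Claeys, Girotti and Stivigny \cite{CGS} showed that
\[
\det(1-\K|_{[0,s]})=C\exp\big(-as^{2\rho}+bs^\rho+c\ln s+\bigO(s^{-\rho})\big),\qquad s\to+\infty,
\]
and evaluated $a$ and $b$. The value of $c$ is due to \cite{CLM1}, and the value of $C$ is \cite[Theorem 1.1]{CLM2}. For the Bessel kernel ($r=1$, $q=0$), the constant had been established in \cite{Ehr,DKV}. The paper \cite{CLM1} also gives the constant for Wright's generalized Bessel kernel, where $F_1$ and $F_2$ are single Gamma functions with different scales. In all these works $F_1$ has one factor, and the parameters stay fixed as $s\to+\infty$.

Our first result covers \eqref{fox} whenever the numbers $c_1,c_2$ below are positive. For \eqref{meijer} this is the condition $r>q$. Put
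\[
c_k=\sum_j\ell_{kj}\alpha_{kj},\qquad e_k=\sum_j\ell_{kj}\big(a_{kj}-\tfrac12\big),\qquad d_k=\sum_j\ell_{kj}\frac{a_{kj}^2-a_{kj}+\frac16}{2\alpha_{kj}},
\]
and, from now on,
\[
c=c_1+c_2,\qquad Z_0=e_1e_2+c_1d_2+c_2d_1,\qquad N=\Big(s\,c_1^{c_2}c_2^{c_1}\prod_{k,j}\alpha_{kj}^{-\ell_{kj}\alpha_{kj}}\Big)^{1/c}.
\]
We normalize Barnes' double gamma function as in \cite{Rui}: $\ln\Gamma_2(x;\omega_1,\omega_2)$ is the derivative at $\sigma=0$ of the analytic continuation of $\sum_{m,n\ge0}(x+m\omega_1+n\omega_2)^{-\sigma}$.

\begin{theorem}[The constant for Fox-$H$ kernels]\label{thm:fox}
Let $F$ be given by \eqref{fox}, with $c_1,c_2>0$. As $s\to+\infty$,
\[
\det(1-\K|_{[0,s]})=C_F\exp\bigg(-\frac{c^2}{4c_1c_2}N^2+c\Big(\frac{e_1}{c_1}+\frac{e_2}{c_2}\Big)N-\Big(Z_0+\frac1{12}\Big)\ln N+\bigO(N^{-1})\bigg),
\]
where, with $\zeta$ denoting Riemann's zeta function,
\[
C_F=e^{\zeta'(-1)}\Big(\frac{c_1c_2}{c}\Big)^{Z_0}\prod_{k=1}^2\Big(\frac{c}{c_k}\Big)^{c_kd_k-\frac{e_k^2}{2}}\prod_{i,j}\Gamma_2\Big(\frac{a_{1i}}{\alpha_{1i}}+\frac{a_{2j}}{\alpha_{2j}};\frac1{\alpha_{1i}},\frac1{\alpha_{2j}}\Big)^{-\ell_{1i}\ell_{2j}}.
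\]
\end{theorem}

\paragraph{Uniform asymptotics.} When the parameters move with $s$, it is better to describe $F$ through its zeros and poles. Let $\kappa\ge0$, and let $n:\R\to\R$ be nondecreasing and equal to zero near $0$. We call $(\kappa,n)$ \emph{admissible} if
\begin{equation}\label{adm}
\int_\R\frac{|n(y)|}{y^4}dy<\infty,\qquad\text{and}\qquad \kappa>0\ \text{ or }\ \int_\R\frac{|n(y)|}{y^2}dy=\infty.
\end{equation}
We take $F=e^\phi$, where
\begin{equation}\label{phi}
\phi(z)=-z^3\bigg(\frac\kappa3+\int_\R\frac{n(y)\,dy}{|y|^3(y-z)}\bigg)=-\frac{\kappa z^3}3+\int_\R\Big[\ln\Big(1-\frac zx\Big)+\frac zx+\frac{z^2}{2x^2}\Big]\sgn(x)\,dn(x).
\end{equation}
Thus a unit jump of $n$ at $x$ is a zero of $F$ if $x>0$ and a pole if $x<0$. Section \ref{sec:appl} explains how to bring \eqref{meijer} to this form. For $w=u+iv$ with $v>0$, define
\begin{align}
E(w)&=\kappa u+\int_\R n(y)\Big(\frac1{|y-w|^3}-\frac1{|y|^3}\Big)dy,\nonumber\\
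T(w)&=\kappa\Big(u^2+\frac{v^2}2\Big)+\int_\R n(y)\Big(\frac y{|y|^3}-\frac{y-3u}{|y-w|^3}\Big)dy,\nonumber\\
H(z)&=\frac\kappa3+\int_\R\frac{n(y)\,dy}{|y-w|^3(y-z)},\qquad \cN=\frac34v^3|H(w)|.\label{HN}
\end{align}

\begin{theorem}[Uniform large gap asymptotics]\label{thm:unif}
There are absolute constants $\cN_0,C_0>0$ with the following properties. Let $(\kappa,n)$ be admissible, let $F=e^\phi$, and let $s=e^t$ with $t>0$. The equations $E(w)=0$, $T(w)=t$ have a unique solution $w=w(t)$ in the upper half-plane. Let $\cN$ be given by \eqref{HN} at this point.
\begin{itemize}
\item[(a)] If $\cN\ge\cN_0$, then $\det(1-\K|_{[0,s]})>0$ and
\begin{equation}\label{unif}
\bigg|\ln\det(1-\K|_{[0,s]})+\frac14\int_0^t(t-\tau)\big(\im w(\tau)\big)^2d\tau+\frac1{12}\ln\cN-\zeta'(-1)\bigg|\le\frac{C_0}{\cN^2}.
\end{equation}
\item[(b)] We have $\displaystyle C_0\,\cN\ge\inf_{x\in\R}\,\sup_{y>0}\big(ty-\im\phi(x+iy)\big)$.
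\end{itemize}
\end{theorem}

The order $\cN^{-2}$ in \eqref{unif} cannot be improved, see Section \ref{sec:check}. Part (b) lets one verify that $\cN$ is large without solving for $w$. Heuristically, its right-hand side measures the mean number of points in $[0,s]$; we neither prove nor use this interpretation.

\subsection{Applications in random matrix theory}\label{sec:appl}
\paragraph{Products of Ginibre and truncated unitary matrices.} The hard edge limits of these products \cite{KZ,KKS} are given by \eqref{meijer} where, after relabelling, $\mu_k-\nu_k$ is a nonnegative integer for $k\le q$. Assume only this condition, which is void if $q=0$. Then the poles of $F$ are $0,-1,-2,\dots$ and its zeros are positive. Between $0$ and the first zero, $F'/F$ is strictly concave and tends to $-\infty$ at both ends. Let $\ln s_*$ be its maximum there, attained at $z_*$. Let $n(y)$ be $\sgn(y)$ times the number of zeros and poles between $z_*$ and $z_*+y$, counted with multiplicity. Then $(0,n)$ is admissible and
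\[
\ln F(z_*+z)=\ln F(z_*)+z\ln s_*+\phi(z),
\]
since the two sides have the same third derivative and agree to second order at $0$. Hence \eqref{unif} holds for the Meijer-$G$ determinant with $t=\ln(s/s_*)$, \emph{uniformly in $r$, $q$, all $\nu_j$ and all $\mu_k$}. For other values of $\mu_k-\nu_k$ we do not claim uniformity, but Theorem \ref{thm:fox} applies.

As an illustration of part (b), let $q=0$ and suppose that $M=s^{1/(1+r)}$ exceeds a large absolute multiple of $2+\max\nu_j$. Then $s>s_*$, because $\Gamma'/\Gamma<\ln$ on $(0,\infty)$. Consider $y\ln s-\im\ln F(x+iy)$. If $|x|\ge M/10$, its limit as $y\downarrow0$ is at least $\pi$ times the number of zeros and poles strictly between $z_*$ and $x$. If $|x|\le M/10$, take $y=M/10$ and use Stirling's bound $\im\ln\Gamma(z)\le\im z\,\ln|z|+\bigO(1)$, valid for $\im z\ge1$. In both cases we get at least an absolute multiple of $M$. So in this part of the range the error in \eqref{unif} is $\bigO(s^{-2/(1+r)})$, whatever the values of $r$ and the $\nu_j$.

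The same reduction applies before the hard edge limit is taken, since for a product with $L$ nonzero singular values one only replaces $\Gamma(z)$ by $\Gamma(z)/\Gamma(z+L)$ in the Ginibre case \cite{KZ}. It also applies to \eqref{fox} with real $a_{kj}$ and positive $\ell_{kj}$, and to the soft edge kernels in \cite{BP,BS}.

\paragraph{Cauchy matrix chains.} The $j$-th level of the Meijer-$G$ field of Bertola and Bothner \cite[Section 2.2]{BB}, for a chain of $p$ matrices, corresponds to
\[
F(z)=\prod_{l=0}^{j-1}\Gamma(z-A_l)\Big/\prod_{l=j}^p\Gamma(1+A_l-z),
\]
where the $A_l$ are the partial sums of the Laguerre exponents. The theorem of \cite{CLM2} covers the two ends of the chain. Our theorems cover every level, with $c_1=j$ and $c_2=p+1-j$. They also cover the kernel of Forrester and Li \cite{FL} for the $\theta$-deformed Cauchy two-matrix model, where $F(z)=\Gamma(z)/(\Gamma(\alpha+1-z)\Gamma(a+1-\theta z))$.

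\subsection{Consistency checks}\label{sec:check}
\paragraph{The Meijer-$G$ constant.} For \eqref{meijer}, put $S_l=\sum\nu_j^l-\sum\mu_k^l$. Then $c_1=1$, $c_2=r-q$, $N=(c_2s)^{1/c}$, and
\[
Z_0=\frac{S_2}2-\frac{c_2}{12},\qquad c_1d_1-\frac{e_1^2}2=-\frac1{24},\qquad c_2d_2-\frac{e_2^2}2=\frac{c_2S_2-S_1^2}2-\frac{c_2^2}{24}.
\]
Moreover $\Gamma_2(1+\nu;1,1)=e^{\zeta'(-1)}(2\pi)^{\nu/2}/G(1+\nu)$, where $G$ is Barnes' $G$-function. When the expansion is written in terms of $s$, its constant is therefore
\[
\frac{e^{(1-c_2)\zeta'(-1)}}{(2\pi)^{S_1/2}}\,\frac{\prod_jG(1+\nu_j)}{\prod_kG(1+\mu_k)}\;c_2^{\frac{S_1^2}2-\frac{c_2^2S_2}{2c}+\frac{c_2^3-c_2^2-2}{24c}}\;c^{\frac{(c_2-1)S_2-S_1^2}2-\frac{(c_2-1)^2}{24}}.
\]
This agrees with \cite[Theorem 1.1]{CLM2}. Our proof uses neither that theorem nor the Bessel asymptotics.

\paragraph{The Airy kernel.} For $(\kappa,n)=(1,0)$ the determinant is the Tracy--Widom distribution $F_{\rm TW}(-t)$. Here $w(t)=i\sqrt{2t}$ and $\cN=t^{3/2}/\sqrt2$. By \cite{DIK,BBD},
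\begin{equation}\label{TW}
\ln F_{\rm TW}(-t)=-\frac{t^3}{12}-\frac18\ln t+\frac{\ln2}{24}+\zeta'(-1)+\frac{3+o(1)}{64t^3},\qquad t\to+\infty.
\end{equation}
So in this case the left-hand side of \eqref{unif} is asymptotic to $\frac3{128}\cN^{-2}$.

\subsection{Outline of the proof}
We start from the $2\times2$ Riemann--Hilbert (RH) problem of \cite{CGS} and apply the Deift--Zhou method \cite{DZ}. As in \cite{CLM2}, the constant comes from integrating a differential identity along a path to a known case. Our path is different. We build the $g$-function from the whole phase $\ln F(z)-z\ln s$, not from its Stirling approximation, and we join this phase to a cubic polynomial by a straight line along which the branch points do not move. Linear interpolation with fixed endpoints was used for Hankel determinants in \cite{BWW,Cha}. The only asymptotic formula for a determinant that we import is \eqref{TW}.

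The main point is that the contours can be chosen independently of $(\kappa,n)$, with uniform decay of the jumps. This follows from the monotonicity of $n$ and the Schwarz--Pick lemma. The logarithm of the determinant is then a quadratic form $Q$ in the phase, plus $\zeta'(-1)-\frac1{12}\ln\cN$, up to a small error. The form $Q$ and the logarithmic term are analogues of Johansson's variance \cite{Joh} and of the genus one free energy \cite{ACKM} of one-matrix models. Finally, a Fox-$H$ phase is a small perturbation of an admissible one, so Theorem \ref{thm:fox} reduces to expanding $Q$.

\subsection{Organization of the paper}
Section \ref{sec:back} contains the RH problem and the definition of $Q$. The $g$-function and the contours are constructed in Sections \ref{sec:g} and \ref{sec:cont}, and the differential identity is estimated in Section \ref{sec:asym}. Theorems \ref{thm:unif} and \ref{thm:fox} are proved in Sections \ref{sec:unif} and \ref{sec:fox}. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants, except in Section \ref{sec:fox}.

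\section{Background and the differential identity}\label{sec:back}
By a \emph{phase} we mean a function $\Phi$ that is analytic near some vertical line and outside some horizontal strip, grows at most polynomially near the diagonals, and satisfies
\begin{equation}\label{decay}
\re\Phi(z)/\re z\to+\infty\quad\text{as $z\to\infty$ within any bounded distance of the diagonals.}
\end{equation}
Let $D(\Phi)=\det(1-\mathbb M)$, where $\mathbb M$ acts on $L^2(\gamma)$ with kernel
\[
\mathbb M(z_1,z_2)=\frac1{(2\pi i)^2}\int_{\tilde\gamma}\frac{e^{\frac12\Phi(z_1)+\frac12\Phi(z_2)-\Phi(z')}}{(z'-z_1)(z'-z_2)}\,dz'.
\]
If $\Phi(z)=\ln F(z)-z\ln s$, then $D(\Phi)=\det(1-\K|_{[0,s]})$. Indeed, the formula $\int_0^sx^{z'-z-1}dx=s^{z'-z}/(z'-z)$ shows that the traces of all powers agree. For the same reason, $D$ is unchanged by deformations of the contours, by adding a constant to $\Phi$, by increasing real affine changes of $z$, and by the reflection $\Phi(z)\mapsto-\Phi(-z)$.

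\subsubsection*{RH problem for $Y$}
\begin{itemize}
\item[(a)] $Y:\C\setminus(\gamma\cup\tilde\gamma)\to\C^{2\times2}$ is analytic and bounded.
\item[(b)] $Y_+=Y_-J$, where $+$ is the left side, $J=\begin{pmatrix}1&-e^\Phi\\0&1\end{pmatrix}$ on $\gamma$, and $J=\begin{pmatrix}1&0\\e^{-\Phi}&1\end{pmatrix}$ on $\tilde\gamma$.
\item[(c)] $Y(z)=I+\bigO(z^{-1})$ as $z\to\infty$.
\end{itemize}
Since $J-I$ is analytic and decays rapidly in strips around the contours, we also have $Y'=\bigO(z^{-2})$. We quote the following consequence of the theory of integrable operators, see \cite[Theorem 2.1]{BC}, \cite[Section 2]{CGS} and \cite[Section 3]{CLM2}. The solution $Y$ exists if and only if $D(\Phi)\ne0$. In that case, if a dot denotes the derivative in a parameter $\lambda$ and $W_Y=\tr[Y^{-1}Y'\sigma_3]$, then
\begin{equation}\label{diffid}
\partial_\lambda\ln D(\Phi)=\int_{\gamma\cup\tilde\gamma}\tr[Y_-^{-1}Y_-'\dot JJ^{-1}]\frac{dz}{2\pi i}=-\frac1{4\pi i}\int_{\gamma\cup\tilde\gamma}\dot\Phi\,(W_{Y,+}-W_{Y,-})\,dz.
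\end{equation}
Here $\sigma_2,\sigma_3$ denote the usual Pauli matrices.

Following \cite{CGS}, we press $\gamma$ and $\tilde\gamma$ together along an arc $\Sigma_0$ from $\bar w$ to $w$, symmetric about $\R$. Let $\Sigma_1$ and $\Sigma_2$ be the remaining parts of $\gamma$ and $\tilde\gamma$, and let $\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_2$. The resulting RH problem is equivalent to the original one, and its jump on $\Sigma_0$ is $\left(\begin{smallmatrix}1&-e^\Phi\\e^{-\Phi}&0\end{smallmatrix}\right)$. The jumps of $W_Y$ across $\gamma$ and $\tilde\gamma$ are analytic functions, and they add up on $\Sigma_0$. Hence the last expression in \eqref{diffid} remains valid with $\Sigma$ as the contour.

\subsubsection*{The quadratic form $Q$}
Let $R(z)=\sqrt{(z-w)(z-\bar w)}$, with cut $\Sigma_0$ and $R(z)\sim z$ at infinity. Let $f$ be analytic near $\Sigma_0$; in Section \ref{sec:fox} we also allow terms $z\ln(\pm z)$ at the point $0\in\Sigma_0$. Define
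\[
g_f(z)=\frac{R(z)}{2\pi i}\int_{\Sigma_0}\frac{f(\xi)\,d\xi}{R_+(\xi)(\xi-z)},\qquad f^\sharp=f-2g_f.
\]
Then $g_f$ is the unique bounded analytic function on $\C\setminus\Sigma_0$ with $g_{f,+}+g_{f,-}=f$, and $f^\sharp_-=-f^\sharp_+=g_{f,+}-g_{f,-}$. For two such functions put
\begin{equation}\label{B}
B(f,\chi)=\frac1{2\pi i}\int_{\Sigma_0}\chi\,df^\sharp_-=-\frac1{2\pi i}\oint\chi\,g_f'\,dz,\qquad Q(f)=\frac12B(f,f).
\end{equation}
The loop surrounds $\Sigma_0$ counterclockwise and may be used when $\chi$ is analytic. Constants lie in the kernel of $B$, and $B$ is invariant under affine changes of $z$. It is also symmetric. To see this, write $\chi=g_{\chi,+}+g_{\chi,-}$ and use $\oint g_\chi\,dg_f=0$ to get $2\pi iB(f,\chi)=\int(g_{\chi,-}\,dg_{f,+}-g_{\chi,+}\,dg_{f,-})$; then integrate by parts.

\section{The $g$-function}\label{sec:g}
In this section $(\kappa,n)$ is admissible and $\Sigma_0$ meets $\R$ only at $0$. For any $w$ in the upper half-plane, set
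\[
\Phi_w(z)=\phi(z)+E(w)z^2-T(w)z,\qquad h(z)=-R(z)^3H(z).
\]
For fixed $w$, both functions are linear in $(\kappa,n)$.

\begin{lemma}\label{lem:h}
The function $\Phi_w$ is a phase, and $\Phi_w^\sharp=h$.
\end{lemma}
\begin{proof}
Near the diagonals we have $\phi=\bigO(z^3)$, $\re z^2=\bigO(z)$ and $-\re z^3\sim|z|^2\re z$. So the quadratic polynomial does not affect \eqref{decay}. Next,
\[
\re\phi(z)=-\frac\kappa3\re z^3+\int_\R\frac{n(y)}{|y|^3}\,\frac{|z|^2\re z^2-y\re z^3}{|y-z|^2}\,dy.
\]
Divide by $\re z$. For large $z$ and for $|y|$ above a fixed bound, the integrand is then at least $\frac12|n(y)|y^{-2}|z|^2|y-z|^{-2}$. The other values of $y$ contribute $\bigO(1)$. Fatou's lemma and \eqref{adm} give \eqref{decay}.

For the second claim, write
\[
h(z)-\phi(z)=-\frac\kappa3\big(R(z)^3-z^3\big)+\int_\R\frac{n(y)}{z-y}\bigg[\frac{R(z)^3}{|y-w|^3}-\frac{z^3}{|y|^3}\bigg]dy.
\]
The bracket vanishes at $z=y$, because $R(y)=\sgn(y)|y-w|$. The integrand is therefore analytic in $z$ off $\Sigma_0$. For large $y$ it is $\bigO(|n(y)|y^{-4}(1+|z|)^2)$; this is immediate if $|z|\le|y|/2$ or $|z|\ge2|y|$, and follows from the maximum principle in between. Expanding under the integral with $R^3=(z-u)^3+\frac32v^2(z-u)+\bigO(z^{-1})$, we find $h-\phi=E(w)z^2-T(w)z+\bigO(1)$. Thus $\Phi_w-h$ is bounded and analytic off $\Sigma_0$. Since $h_++h_-=0$, it equals $2g_{\Phi_w}$.
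\end{proof}

\begin{lemma}\label{lem:w}
For each $t>0$ there is exactly one $w=w(t)$ in the upper half-plane with $E(w)=0$ and $T(w)=t$. For this $w$ we have $\Phi_w=\phi-tz$ and
\[
Q(\Phi_w)=-\frac14\int_0^t(t-\tau)\big(\im w(\tau)\big)^2d\tau.
\]
\end{lemma}
\begin{proof}
Write $3H(w)=A_1+iA_2$. An integration by parts gives $A_1=\kappa+\int|x-w|^{-3}dn(x)>0$. Differentiation gives
\[
E_u=A_1,\qquad E_v=-A_2,\qquad T_u=2uA_1+vA_2,\qquad T_v=vA_1-2uA_2.
\]
So $\{E=0\}$ is a graph $u=u(v)$ over an open subset of $(0,\infty)$, and $dT/dv=v(A_1^2+A_2^2)/A_1>0$ along it.

The integrand in $T$ is nonnegative. For $y>\max(0,3u)$ this follows from $(y-u)^3-y^2(y-3u)=u^2(3y-u)\ge0$. For $0<y\le3u$ it is clear, and negative $y$ are treated by symmetry. By Fatou's lemma and \eqref{adm}, $T(w)\to\infty$ as $w\to\infty$. Hence $w$ stays bounded as $v$ decreases along a component of the graph, and so every component extends down to $v=0$. There is thus at most one component. Since $E$ and $T$ are smooth near $w=0$ and vanish there, the implicit function theorem provides a component that starts at $0$. At its other end $w\to\infty$. So $T$ increases along it from $0$ to $\infty$.

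Let $g=(\Phi_w-h)/2$ with $w=w(t)$. As $h=-R^3H$, the derivative $\partial_tg$ is bounded, also near $w$ and $\bar w$. Its boundary values add up to $-z$, so $\partial_tg=-g_z=(R-z)/2$. The loop formula in \eqref{B} and the symmetry of $B$ now give
\[
\partial_tQ=\frac1{2\pi i}\oint zg'\,dz,\qquad \partial_t^2Q=\frac1{4\pi i}\oint z(R'-1)\,dz=-\frac{v^2}4.
\]
As $t\to0$, we can use a fixed small circle as the loop, and $g\to0$ on it. Hence $Q$ and $\partial_tQ$ tend to $0$.
\end{proof}

\section{A uniform choice of contours}\label{sec:cont}
In Sections \ref{sec:cont}--\ref{sec:unif} we replace $z$ by $u+vz$, and accordingly $\kappa$ by $\kappa v^3$ and $n(y)$ by $n(u+vy)$. Then $w=i$, the function $n$ vanishes near $x_0=-u/v$, and
\[
h=-R^3H,\quad R=\sqrt{1+z^2},\quad H(z)=\frac\kappa3+\int_\R\frac{n(y)\omega(y)}{y-z}dy,\quad \omega(y)=(1+y^2)^{-3/2},\quad \cN=\frac34|H(i)|.
\]
By the reflection symmetry we may assume that $x_0\le0$. The pair $(\kappa,n)$ is a positive superposition of \emph{elementary pairs}: the pair $(1,0)$, right steps $(0,\mathbf 1_{y>x})$ with $x>x_0$, and left steps $(0,-\mathbf 1_{y<x})$ with $x<x_0$. The steps are not admissible, but $H$, $\cN$ and $\Phi_w$ are defined for them, and $\Phi_w^\sharp=h$ still holds.

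We have $h'=-Rm$, where $m=3zH+(1+z^2)H'$. In particular $|m(i)|=4\cN$.

\begin{lemma}\label{lem:pick}
Let $\im z>0$ and $\Lambda=(1+|z|)^2/\im z$. Then $|m(z)|\le4(1+\Lambda)\cN$, and
\begin{equation}\label{tilt}
\im\big(e^{-i\vartheta}m(z)\big)\ge4\cN\sin\vartheta\qquad\text{for }0<\vartheta\le\arctan\frac1{6\Lambda}.
\end{equation}
\end{lemma}
\begin{proof}
For the three kinds of elementary pairs, $m(z)$ equals
\begin{equation}\label{melem}
z,\qquad \frac1{\sqrt{1+x^2}\,(x-z)}-2\int_x^\infty\omega(y)dy,\qquad \frac1{\sqrt{1+x^2}\,(x-z)}+2\int_{-\infty}^x\omega(y)dy,
\end{equation}
as one checks by differentiating in $x$. So $m$ always maps the upper half-plane into itself. The Schwarz--Pick lemma gives $\Lambda^{-1}\le\im m(z)/\im m(i)\le\Lambda$ and $|m(z)-m(i)|^2\le\Lambda\im m(z)\im m(i)$. Therefore
\[
|m(z)-m(i)|\le\Lambda\min\{\im m(z),\im m(i)\},
\]
and the first claim follows.

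Next, $m(i)=i\kappa+3\int n(y)(iy-1)(1+y^2)^{-5/2}dy$. We claim that $\re m(i)\le2\im m(i)$. For $(1,0)$ and for right steps, $\re m(i)\le0$. For a left step we have $x<0$, and the claim holds because the mean of $y$ with respect to the weight $(1+y^2)^{-5/2}$ on $(|x|,\infty)$ is at least its mean on $(0,\infty)$, which is $\frac12$. It follows that
\begin{equation}\label{cone}
4\cN\le5\im m(i)-\re m(i)\le24\cN.
\end{equation}
Finally, $\cot\vartheta\,\im m(z)-\re m(z)\ge5\Lambda\im m(z)-\re m(i)\ge4\cN$.
\end{proof}

\begin{lemma}\label{lem:H}
Let $z=a+ib$ with $x_0\le a\le0$ and $0<b\le1$. Put $\varrho=1$ if $x_0\ge-1$, and $\varrho=\min\{1,|a|\}$ otherwise. Then
\[
\re H(z)\gtrsim\varrho\Big(|\im H(z)|+\frac{\cN}{1+|a|}\Big).
\]
\end{lemma}
\begin{proof}
The left-hand side is linear in $(\kappa,n)$ and the right-hand side is subadditive. So it suffices to treat elementary pairs, and the pair $(1,0)$ is trivial.

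Consider first a right step with $x\ge0$, and allow any $a\le x$. By reflection, this case includes the left steps. The integrand of $\re H$ is nonnegative, and the interval $[x+1,2x+2]$ gives
\[
\re H(z)\gtrsim\omega(x)\frac{1+x}{2x+2-a}\gtrsim\frac{\omega(x)}{1+x-a}+\frac{\omega(x)}{1+|a|}.
\]
This suffices, since $|\im H(z)|\le\omega(x)\int_x^\infty b|y-z|^{-2}dy\lesssim\omega(x)/(1+x-a)$ and $\cN\lesssim\omega(x)$.

Consider now a right step with $x_0<x<0$. Then $\cN\lesssim1$. Also $|\im H(z)|\lesssim1/(1+|a|)$, by comparison with the Poisson integral of $\omega$. We have
\[
\re H(z)=\int_0^\infty\frac{\xi}{\xi^2+b^2}\Big[\omega(a+\xi)\mathbf 1_{a+\xi>x}-\omega(a-\xi)\mathbf 1_{a-\xi>x}\Big]d\xi,
\]
and the bracket is nonnegative because $a\le0$. When $y=a+\xi\in[1,2]$, the bracket is at least $\omega(y)-\omega(y+2|a|)\gtrsim\min\{1,|a|\}$, and it equals $\omega(y)$ if $x_0\ge-1$. Hence $\re H(z)\gtrsim\varrho/(1+|a|)$.
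\end{proof}

\begin{proposition}\label{prop:cont}
There are an absolute constant $\epsilon\in(0,\frac14)$ and a contour $\Sigma$, symmetric about $\R$ and depending only on $x_0$, with the following properties.
\begin{itemize}
\item[(a)] $\Sigma_0$ is a polygonal arc in $|\im z|\le1$ with at most five sides, and its part in $|\im z|<\epsilon$ is the segment $(x_0-i\epsilon,x_0+i\epsilon)$. The set $\Sigma_1\cup\Sigma_2$ consists of four fixed smooth arcs in $|\im z|\ge1$, at bounded distance from the diagonals and asymptotically parallel to them. The three angles at $i$ are within $\frac1{10}$ of $\frac{2\pi}3$.
\item[(b)] Let $d=\min|z\mp i|$. The functions $-\re h_-$ on $\Sigma_0$, $-\re h$ on $\Sigma_1$ and $\re h$ on $\Sigma_2$ are $\gtrsim\cN\min\{d^{3/2},d\}$.
\item[(c)] On $\Sigma$ we have $|h(z)|\lesssim\cN(1+|z|)^4\big(1+\ln_+(1/|\im z|)\big)$.
\end{itemize}
\end{proposition}
\begin{proof}
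We work in the upper half-plane and take $\epsilon$ small.

\emph{The unbounded arcs.} The Schwarz--Christoffel map $\eta(z)=\int_i^z\sqrt{1+\xi^2}\,d\xi$ sends the first quadrant onto the union of the upper half-plane and $\{\re\eta>0,\ \im\eta>-\pi/4\}$. Let $\Sigma_2$ be the preimage of the curve
\[
\eta=i\tau+\epsilon(\sqrt{1+\tau}-1),\qquad\tau\ge0.
\]
Since $\eta=z^2/2+\bigO(\ln z)$ at infinity, we have $z=e^{i\pi/4}\sqrt{2\tau}+\bigO(1)$ on $\Sigma_2$. The arc lies above the half-line $i+\R_+$, on which $0<\arg\eta<\pi/4$. Thus $\Lambda\lesssim\sqrt{1+\tau}$, uniformly in $\epsilon$. Now $d\eta=ie^{-i\vartheta}|d\eta|$ with $\tan\vartheta=\epsilon/(2\sqrt{1+\tau})$, so \eqref{tilt} applies. As $dh=-m\,d\eta$, we obtain
\[
d\re h=\im(e^{-i\vartheta}m)\,|d\eta|\ge4\cN\,d\re\eta.
\]
Hence $\re h\ge4\epsilon\cN(\sqrt{1+\tau}-1)$, which is (b) on $\Sigma_2$.

To define $\Sigma_1$, replace $\epsilon$ by $-\epsilon$ and reflect the resulting arc in $i\R$. On $\Sigma_1$ we then have $R\,dz=-ie^{-i\vartheta}|R\,dz|$, and the same bound follows for $-\re h$. As $\epsilon\to0$, the directions of $\Sigma_2$ and $\Sigma_1$ at $i$ tend to $\pi/6$ and $5\pi/6$.

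\emph{The arc $\Sigma_0$.} Its upper half has the vertices $i$, $z_1$, $x_0+i\epsilon$, $x_0$. We take $z_1=i\epsilon$ if $x_0\ge-1$, and $z_1=i\epsilon-\epsilon'$ otherwise, where $\epsilon'>0$ is an absolute constant much smaller than $\epsilon$. On $\Sigma_0$, the boundary value $R_-$ is the principal root of $1+z^2$.

On the last two sides, $|\arg R_-^3|\lesssim\epsilon\min\{1,|\re z|\}\le\epsilon\varrho$. For small $\epsilon$, Lemma \ref{lem:H} therefore gives $-\re h_-\ge\frac12|R|^3\re H\gtrsim\epsilon'\cN(1+|z|)^2$.

On the first side, if $x_0\ge-1$, then $R_-\ge0$ and Lemma \ref{lem:H} gives $-\re h_-\gtrsim\cN|R|^3$. If $x_0<-1$, let $\alpha$ be the angle between this side and the vertical. Moving away from $i$, we have $\arg(R_-dz)=\frac32\arg(z-i)+\frac12\arg(z+i)=-\frac\pi2-\vartheta$ with $\alpha\le\vartheta\le\frac32\alpha$. Since $\Lambda\le4/\epsilon$ here, \eqref{tilt} applies for small $\epsilon'$ and gives $-d\re h_-\ge4\cN\sin\alpha\,|R\,dz|$. This proves (a) and (b).

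Part (c) follows by integrating $|h'|\le4(1+\Lambda)\cN|R|$ along $\Sigma$, starting from $i$.
\end{proof}

\section{Asymptotics of the differential identity}\label{sec:asym}
Let $\Phi_0$ be the phase $\Phi_w$ of an admissible pair, normalized as in Section \ref{sec:cont}. Denote its data by $h_0$, $H_0$ and $\cN$, and take $\Sigma$ from Proposition \ref{prop:cont}. Given a second phase $\Phi_1$, put $\Phi_\lambda=(1-\lambda)\Phi_0+\lambda\Phi_1$ for $0\le\lambda\le1$.

\begin{proposition}\label{prop:asym}
(a) Suppose that $\Phi_1$ comes from another admissible pair, with the same $w$ and the same $\cN$. Put $H_\lambda=(1-\lambda)H_0+\lambda H_1$. If $\cN$ exceeds an absolute constant, then $D(\Phi_\lambda)\ne0$ and
\[
\Big|\partial_\lambda\Big(\ln D(\Phi_\lambda)-Q(\Phi_\lambda)+\frac1{12}\ln|H_\lambda(i)|\Big)\Big|\lesssim\cN^{-2}.
\]
(b) Suppose that $\Phi_1$ is analytic near $\Sigma$ and on the disks $|z\mp i|\le\frac12$. Suppose that $\psi=\Phi_1^\sharp-h_0$ satisfies $|\psi|\le K$ on these disks, and
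\[
|\psi(z)|\le K(\ln\cN+|z|^2),\qquad|\re\psi(z)|\le K(\ln\cN+|z|),\qquad z\in\Sigma.
\]
If $\cN$ is large in terms of $K$, then $D(\Phi_\lambda)\ne0$ and $\partial_\lambda\big(\ln D(\Phi_\lambda)-Q(\Phi_\lambda)\big)=\bigO_K(\cN^{-1})$.
\end{proposition}
\begin{proof}
Write $g=g_{\Phi_\lambda}$ and $\mathfrak h=\Phi_\lambda^\sharp=h+\lambda\psi$. In case (b), $h=h_0$. In case (a), $\psi=0$ and $h=-R^3H_\lambda$ belongs to a convex combination of the two pairs. By Lemma \ref{lem:H} or the proof of Lemma \ref{lem:pick}, $\re H_\lambda(i)>0$, and \eqref{cone} shows that $|H_\lambda(i)|\asymp\cN$. So Proposition \ref{prop:cont} applies to $h$, uniformly in $\lambda$.

\paragraph{The $g$-function transformation.} The matrix $S=e^{-g(\infty)\sigma_3}Ye^{g\sigma_3}$ has the jumps
\begin{equation}\label{Sjumps}
\begin{pmatrix}e^{\mathfrak h_-}&-1\\1&0\end{pmatrix}\text{ on }\Sigma_0,\qquad\begin{pmatrix}1&-e^{\mathfrak h}\\0&1\end{pmatrix}\text{ on }\Sigma_1,\qquad\begin{pmatrix}1&0\\e^{-\mathfrak h}&1\end{pmatrix}\text{ on }\Sigma_2.
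\end{equation}
Put $W=\tr[S^{-1}S'\sigma_3]$, so that $W_Y=W-2g'$. In \eqref{diffid}, the term $-2g'$ contributes $B(\Phi_\lambda,\dot\Phi_\lambda)=\partial_\lambda Q(\Phi_\lambda)$. In the other term we substitute $\dot\Phi_\lambda=\dot{\mathfrak h}+2\dot g$. The function $\dot gW$ is analytic off $\Sigma$, is $\bigO(z^{-2})$ at infinity, and is $\bigO(|z\mp i|^{-1/2})$ at $\pm i$. Its jump therefore integrates to zero. Hence, whenever $Y$ exists,
\begin{equation}\label{rest}
\partial_\lambda(\ln D-Q)=-\frac1{4\pi i}\int_\Sigma\big[(\dot{\mathfrak h}W)_+-(\dot{\mathfrak h}W)_-\big]dz.
\end{equation}

\paragraph{Parametrices.} Let $\beta=((z-i)/(z+i))^{1/4}$, with cut $\Sigma_0$ and $\beta(\infty)=1$. The global parametrix $P=\beta^{-\sigma_2}$ has the jump $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on $\Sigma_0$.

By Lemma \ref{lem:pick}, $h=-\frac23m(i)R(z)(z-i)(1+\bigO(z-i))$ near $i$, with an absolute implied constant. So $\xi=(-\frac34h)^{2/3}$ is conformal on $|z-i|\le3\delta$ for a small absolute $\delta$, and $|\xi|\asymp\cN^{2/3}|z-i|$. By Proposition \ref{prop:cont}(b), $|\re h|\gtrsim|h|$ on the part of $\Sigma$ in this disk. In view of the signs of $\re h$ and the angles at $i$, we can choose the branch of $\xi$ so that $\Sigma_j$ is mapped into a fixed closed subsector of $|\arg(e^{2\pi ij/3}\xi)|<\pi/3$, for $j=0,1,2$.

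Let $y_j(\xi)=e^{2\pi ij/3}\mathrm{Ai}(e^{2\pi ij/3}\xi)$ and $\mathbf y_j=(y_j,y_j')^T$, so that $\mathbf y_0+\mathbf y_1+\mathbf y_2=0$. Define $\Psi$ as $(\mathbf y_1,\mathbf y_0)$, $(\mathbf y_1,-\mathbf y_2)$ and $(-\mathbf y_0,-\mathbf y_2)$ in the left, upper and right sectors at $i$, respectively. Then $\Psi e^{-\mathfrak h\sigma_3/2}$ has the jumps \eqref{Sjumps}. The Airy expansions \cite[\S9.7]{NIST} give, uniformly in the three sectors,
\[
\Psi\sim A\,\xi^{-\sigma_2/4}\sum_{j\ge0}(U_j\Pi_++V_j\Pi_-)\Big(\frac{2\sigma_3}h\Big)^je^{h\sigma_3/2},\qquad A=\frac1{2\sqrt\pi}\begin{pmatrix}-1&i\\1&i\end{pmatrix},\quad\Pi_\pm=\frac{I\pm\sigma_2}2.
\]
Here $U_0=V_0=1$, $U_1=\frac5{72}$, $V_1=-\frac7{72}$, and $\xi^{1/4}$ has its cut on $\Sigma_0$ and is principal in the right sector. We set
\[
P_{\rm loc}=Pe^{\lambda\psi\sigma_3/2}P^{-1}\,(\xi^{1/4}/\beta)^{\sigma_2}A^{-1}\,\Psi\,e^{-\mathfrak h\sigma_3/2}.
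\]
The factor in front of $\Psi$ has no jump and is $\bigO(|z-i|^{-1/2})$, so it is analytic. At $-i$ we use the same formula with $(\xi^{1/4}/\beta)^{\sigma_2}A^{-1}\Psi$ replaced by its Schwarz reflection.

On the circles $|z\mp i|=\delta$ we get $P_{\rm loc}P^{-1}=I+\bigO_K(\cN^{-1})$ in case (b). In case (a) we get $P_{\rm loc}P^{-1}=I+\Delta_1+\Delta_2+\bigO(\cN^{-3})$, where near $i$
\begin{equation}\label{Delta}
\Delta_j=(U_j\Pi_++V_j\Pi_-)\Big(\frac2hP\sigma_3P^{-1}\Big)^j,\qquad P\sigma_3P^{-1}=\frac{(z+i)\Pi_++(z-i)\Pi_-}{R}\,\sigma_3.
\end{equation}

\paragraph{The small norm problem.} Let $X=SP_{\rm loc}^{-1}$ in the disks $|z\mp i|<\delta$, and $X=SP^{-1}$ outside. On the part of $\Sigma$ outside the disks, the jump of $X$ is $I+\bigO(e^{-\delta'\cN(1+|z|)})$ with an absolute $\delta'>0$, by Proposition \ref{prop:cont}(b). By Proposition \ref{prop:cont}(a), the length of the jump contour inside any disk is at most an absolute multiple of the radius. David's theorem \cite{Dav} then bounds the Cauchy operators on $L^2$ by an absolute constant. So for large $\cN$ the matrix $X$ exists and is given by a Neumann series. Consequently $Y$ exists and $D(\Phi_\lambda)\neq0$. Moreover, $X-I$ is the Cauchy transform of a density whose $L^1$ norm is $\lesssim1$.

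On the circles $|z\mp i|=2\delta$ we obtain $X=I+\bigO_K(\cN^{-1})$ in case (b), and $X=I+X_1+X_2+\bigO(\cN^{-3})$ in case (a). Here $X_1$ and $X_2$ are the Cauchy transforms, over the clockwise circles of radius $\delta$, of $\Delta_1$ and $\Delta_2+X_{1,-}\Delta_1$. These expansions may be differentiated in $z$. They hold up to the points where the circles meet $\Sigma$, since the jumps are analytic and exponentially small in fixed neighbourhoods of those points.

\paragraph{The integral away from $\pm i$.} A computation with \eqref{Sjumps} shows that the integrand in \eqref{rest} is $\pm2\dot{\mathfrak h}\det(\mathbf s,\mathbf s')$ times the exponential appearing in \eqref{Sjumps}. Here $\mathbf s$ is the first column of $S_-$ on $\Sigma_0\cup\Sigma_1$, and the second column on $\Sigma_2$. This column continues analytically across the arc in question; across $\Sigma_0$ it continues as minus the second column. Thus $\mathbf s$ is analytic on a disk of fixed radius around any point of $\Sigma$ at distance at least $2\delta$ from $\pm i$. The area integral of $|S|=|XP|$ over such a disk is $\lesssim1$, by the Cauchy representation of $X$. Hence $\mathbf s$ and $\mathbf s'$ are $\lesssim1$ at its centre.

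By Proposition \ref{prop:cont}(c) and the assumptions on $\psi$, this part of $\Sigma$ contributes an exponentially small amount to \eqref{rest}. On the remaining part we apply Cauchy's theorem in each sector, and obtain
\begin{equation}\label{circles}
\partial_\lambda(\ln D-Q)=\frac1{4\pi i}\sum_\pm\oint_{|z\mp i|=2\delta}\dot{\mathfrak h}\,W\,dz+\bigO(e^{-\delta'\cN/2}),
\end{equation}
with counterclockwise orientation.

\paragraph{The integral around $\pm i$.} On these circles $W=\tr[X^{-1}X'P\sigma_3P^{-1}]$, because $\tr[P^{-1}P'\sigma_3]=0$. In case (b) we have $\dot{\mathfrak h}=\psi$ and $W=\bigO_K(\cN^{-1})$, which finishes the proof.

In case (a), the matrices $\Delta_1$, $X_1$ and $P\sigma_3P^{-1}$ anticommute with $\sigma_2$, while $\Delta_2$ and $X_2$ commute with it. The second order term $X_2'-X_1X_1'$ of $X^{-1}X'$ therefore does not contribute to $W$, and
\[
W=\tr[X_1'P\sigma_3P^{-1}]+\bigO(\cN^{-3}),\qquad\dot h=\bigO(\cN).
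\]
The functions $X_1-\Delta_1$ and $\dot hP\sigma_3P^{-1}$ continue analytically into the disk around $i$, so we may replace $X_1$ by $\Delta_1$. Write $H=H_\lambda$. By \eqref{Delta}, the circle around $i$ contributes $\bigO(\cN^{-2})$ plus
\[
\operatorname*{Res}_{z=i}\ \dot H\,(1+z^2)\bigg[U_1(z-i)\Big(\frac{z+i}{(1+z^2)^2H}\Big)'+V_1(z+i)\Big(\frac{z-i}{(1+z^2)^2H}\Big)'\bigg]=-(2U_1+V_1)\frac{\dot H(i)}{H(i)}.
\]
We have $2U_1+V_1=\frac1{24}$, and the circle around $-i$ contributes the complex conjugate. Inserting this in \eqref{circles} proves (a).
\end{proof}

\section{Proof of Theorem \ref{thm:unif}}\label{sec:unif}
\paragraph{Part (a).} Take an admissible pair and any $w$ for which $\cN$ is large. In the normalized variable, join the pair to $(4\cN,0)$, which has the same value of $\cN$. The phase of the latter pair is $-\frac{4\cN}3(z^3+\frac32z)$ up to a constant. A rescaling turns it into $-z^3/3-t_0z$, where $\cN=t_0^{3/2}/\sqrt2$. For this phase $D=F_{\rm TW}(-t_0)$, and $Q=-t_0^3/12$ by Lemma \ref{lem:w}. The function $|H_\lambda(i)|$ takes the same value at $\lambda=0$ and $\lambda=1$. Integrating Proposition \ref{prop:asym}(a) and using \eqref{TW}, we find
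\begin{equation}\label{master}
\Big|\ln D(\Phi_w)-Q(\Phi_w)+\frac1{12}\ln\cN-\zeta'(-1)\Big|\lesssim\cN^{-2}.
\end{equation}
The determinant is real and nonzero along the path, so it is positive. It remains to take $w=w(t)$ and apply Lemma \ref{lem:w}.

\paragraph{Part (b).} We choose $x=\re w$ in the infimum. In the normalized variable, we must show that $-\im\Phi_w(iy)\lesssim\cN$ for all $y>0$. The left-hand side is linear in $(\kappa,n)$, and by \eqref{cone} the right-hand side is comparable to a linear functional. So we may restrict to elementary pairs.

For $(1,0)$ the left-hand side is $y/2-y^3/3$, which is bounded above. For a right step, \eqref{melem} and the boundedness of $\Phi_w-h$ show that $\Phi_w$ is $\ln(x-z)+z/\sqrt{1+x^2}$ plus a real even quadratic polynomial. Hence
\[
-\im\Phi_w(iy)=\arg(x+iy)-\frac y{\sqrt{1+x^2}}.
\]
If $x\le1$, this is at most $\pi\lesssim|\re m(i)|$. If $x\ge1$, its derivative in $y$ is at most $x^{-3}$, and is negative for $y\ge1$. So it is at most $x^{-3}\lesssim\omega(x)=\im m(i)$. Left steps follow by reflection. \hfill$\square$

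\section{Proof of Theorem \ref{thm:fox}}\label{sec:fox}
We return to the original variable $z$. Implied constants may now depend on the parameters in \eqref{fox}.

\subsection{Reduction to the quadratic form}
Put $N_1=N/c_2$, $N_2=N/c_1$, $b_k=d_k-e_k$, and
\[
\hat f_k(z)=c_kz\Big(\ln\frac z{N_k}-1\Big),\qquad\tilde f_k(z)=\hat f_k(z)+e_k\ln\frac{1+z}N+\frac{b_k}{1+z}.
\]
By Stirling's formula, $\ln F_k$ differs by an affine function from $f_k=\tilde f_k+\chi_k$, where $\chi_k$ is independent of $s$ and $\chi_k(z)=\bigO((1+|z|)^{-2})$. This bound holds for $\re z\ge0$, and for large $z$ in any closed sector that avoids the negative axis. By the definition of $N$, the slopes of the two affine functions add up to $\ln s$. So, up to a constant, $\ln F(z)-z\ln s$ equals
\[
\Phi(z)=f_1(z)-f_2(-z),
\]
which is a phase. Define $\hat\Phi$ and $\tilde\Phi$ in the same way from $\hat f_k$ and $\tilde f_k$. We choose
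\[
w=(\sqrt{N_1}+i\sqrt{N_2})^2,\qquad u=N_1-N_2,\qquad v=2\sqrt{N_1N_2},\qquad|w|=\frac{cN}{c_1c_2}.
\]
Then $u/v$ is independent of $s$. The contour $\Sigma$ of Proposition \ref{prop:cont}, reflected if $u<0$, is thus $N$ times a fixed contour. It contains the segment $[-i\epsilon v,i\epsilon v]$.

Let $p(z)=(R(z)-z+u)/v$. Then $p_+p_-=-1$, $p(z)\sim v/(2z)$ at infinity, and
\begin{equation}\label{pid}
\big(1+p(x)p(z)\big)\Big(1-\frac{p(x)}{p(z)}\Big)=\frac{2p(x)}v(x-z).
\end{equation}
For real $x\ne0$ put $L_x(z)=\ln(1-z/x)$. By \eqref{pid}, $g_{L_x}=\ln(1+p(x)p)$ up to a constant. The values of $p$ at $0$ from the left and from the right are $p_1=-\sqrt{c_2/c_1}$ and $p_2=\sqrt{c_1/c_2}$. For $\hat g=g_{\hat\Phi}$ we have
\begin{equation}\label{ghat}
\hat g'=c_1\ln(1+p_1p)+c_2\ln(1+p_2p),\qquad z\hat g''=-\frac c2vp',\qquad\hat g-\hat g(\infty)=z\hat g'+\frac c2vp.
\end{equation}
Indeed, by \eqref{pid} with $x\to0$ from either side, the boundary values of the first expression add up to $c_1\ln(z/N_1)+c_2\ln(-z/N_2)=\hat\Phi'$. This expression is $\bigO(z^{-2})$ because $c_1p_1+c_2p_2=0$, so its primitives are bounded and analytic off $\Sigma_0$. The other two formulas follow by differentiating and then integrating by parts.

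We will twice use the following observation. Suppose that $f$ is one of the functions $f_k$, $\tilde f_k$, $f_k-\hat f_k$, and that $f=\bigO(M)$ for $|z|\asymp N$ in closed sectors avoiding the negative axis. Replace the part of $\Sigma_0$ in $|z|\le\epsilon v/2$ by the right semicircle. This changes $g_f$ only in the half-disk, where it becomes $f-g_f$, the analytic continuation of $g_{f,+}$. The new cut lies at distance $\asymp N$ from the singularities of $f$. By scaling,
\begin{equation}\label{indent}
\text{the modified $g_f$ is $\bigO(M)$, and its derivative is $\bigO(M/|R|)$.}
\end{equation}
The same holds for $f(-z)$ and $g_{f(-\cdot),-}$, with the left semicircle.

\begin{lemma}\label{lem:red}
As $s\to+\infty$, we have $D(\Phi)=\exp\big(Q(\Phi)-\frac1{12}\ln N+\zeta'(-1)+\bigO(N^{-1})\big)$.
\end{lemma}
\begin{proof}
Let $\hat n(y)=c_1y$ for $y<0$ and $\hat n(y)=c_2y$ for $y>0$. Define $\hat H$ by \eqref{HN} for the pair $(0,\hat n)$, and let $\hat h=\hat\Phi^\sharp$. The function $\hat h/R^3$ has no jump on $\Sigma_0$. It is regular at $w$ and $\bar w$, since $\hat h'$ is bounded there. It is bounded at $0$, vanishes at infinity, and has the same jump on $\R$ as $-\hat H$. Hence $\hat h=-R^3\hat H$. By \eqref{ghat}, $\hat h''=c(z-u)/(zR)$. Letting $z\to w$, we find $\frac34v^3|\hat H(w)|=cv^2/(4|w|)=N$.

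The pair $(0,\hat n\mathbf 1_{|y|>1})$ is admissible. Its function $h$ satisfies
\[
h(z)-\hat h(z)=R(z)^3\int_{-1}^1\frac{\hat n(y)\,dy}{|y-w|^3(y-z)},
\]
and so its parameter is $\cN=N+\bigO(N^{-1})$. The difference $h-\hat h$ is $\bigO(1)$ on $\Sigma_0$ and on the disks of radius $v/2$ around $w$ and $\bar w$. On $\Sigma_1\cup\Sigma_2$ it equals $Az^2+\bigO(|z|/N^2)$, where $A=\bigO(N^{-3})$ is real, and there $\re z^2=\bigO(N|z|)$. Further, \eqref{indent} with $M=1$ shows that $(\Phi-\hat\Phi)^\sharp=\bigO\big(1+|\ln\frac{1+|z|}N|\big)$ on $\Sigma$ and on the two disks. In the normalized variable, $\psi=\Phi^\sharp-h$ therefore satisfies the assumptions of Proposition \ref{prop:asym}(b) with a fixed $K$. We integrate in $\lambda$ and apply \eqref{master} to the admissible pair.
\end{proof}

\subsection{Asymptotics of $Q(\tilde\Phi)$}
Up to a constant, $\tilde\Phi=\hat\Phi+\Theta$, where
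\[
\Theta=e_1L_{-1}-e_2L_1+\frac{b_1}{z+1}+\frac{b_2}{z-1}.
\]
We compute the three terms of $Q(\tilde\Phi)=Q(\hat\Phi)+B(\hat\Phi,\Theta)+Q(\Theta)$.

First, $\hat\Phi=z\hat\Phi'-cz$, and $\hat g'=-cv^2/(8z^2)+\bigO(z^{-3})$ at infinity. So $B(\hat\Phi,z\hat\Phi')=\frac1{2\pi i}\int_{\Sigma_0}z\big((\hat g_+')^2-(\hat g_-')^2\big)dz=0$ and $B(\hat\Phi,z)=cv^2/8$. Thus
\begin{equation}\label{Q1}
Q(\hat\Phi)=-\frac{c^2v^2}{16}=-\frac{c^2N^2}{4c_1c_2}.
\end{equation}
Next, a residue computation in \eqref{B}, followed by integration in $x$, gives
\begin{equation}\label{BL}
B\Big(f,\frac1{z-x}\Big)=g_f'(x),\qquad B(f,L_x)=g_f(\infty)-g_f(x),\qquad B(L_x,L_y)=-\ln\big(1+p(x)p(y)\big).
\end{equation}
For bounded $x$ and $y$, the quantity $1+p(x)p(y)$ equals
\[
\frac c{c_1}\ \text{ if }x,y<0,\qquad\frac c{c_2}\ \text{ if }x,y>0,\qquad\frac{y-x}{|w|}\ \text{ if }x<0<y,
\]
multiplied in each case by a fixed analytic function of $(x/N,y/N)$ with value $1$ at the origin. The third case follows from \eqref{pid}. Up to errors $\bigO(N^{-1})$, we therefore have
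\begin{align*}
\hat g'(-1)&=c_1\ln\frac c{c_1}-c_2\ln|w|,&\frac c2vp(-1)&=-\frac{cN}{c_1}+c_2,\\
\hat g'(1)&=c_2\ln\frac c{c_2}-c_1\ln|w|,&\frac c2vp(1)&=\frac{cN}{c_2}-c_1.
\end{align*}
We insert these values in \eqref{ghat} and \eqref{BL}, and use that $1/(z-x)$ differs from $-\partial_xL_x$ by a constant. This yields
\begin{align}
B(\hat\Phi,\Theta)&=c\Big(\frac{e_1}{c_1}+\frac{e_2}{c_2}\Big)N-(c_1d_2+c_2d_1)\ln|w|+\sum_kc_kd_k\ln\frac c{c_k}-c_1e_2-c_2e_1+\bigO(N^{-1}),\label{Q2}\\
Q(\Theta)&=-\sum_k\frac{e_k^2}2\ln\frac c{c_k}+e_1e_2\ln\frac2{|w|}+\frac{e_1b_2+e_2b_1}2-\frac{b_1b_2}4+\bigO(N^{-1}).\label{Q3}
\end{align}

\subsection{Asymptotics of $Q(\Phi)-Q(\tilde\Phi)$}
Put
\[
\theta_k(\xi)=\sum_j\ell_{kj}\frac{e^{-a_{kj}\xi/\alpha_{kj}}}{1-e^{-\xi/\alpha_{kj}}},\qquad\tilde\theta_k(\xi)=\frac{c_k}\xi+(b_k\xi-e_k)e^{-\xi}.
\]
Both functions equal $c_k/\xi-e_k+d_k\xi+\bigO(\xi^2)$ as $\xi\to0$. For $\re z>0$, the functions $f_k''$ and $\tilde f_k''$ are the Laplace transforms of $\xi\theta_k$ and $\xi\tilde\theta_k$. Hence $\chi_k$ is the Laplace transform of $(\theta_k-\tilde\theta_k)/\xi$.

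\begin{lemma}\label{lem:pair}
We have $\displaystyle Q(\Phi)-Q(\tilde\Phi)=-\int_0^\infty(\theta_1\theta_2-\tilde\theta_1\tilde\theta_2)\frac{d\xi}\xi+\bigO(N^{-1})$.
\end{lemma}
\begin{proof}
Let a star denote the average of a function and its tilde version. Then
\[
Q(\Phi)-Q(\tilde\Phi)=B\big(\Phi^*,\chi_1(z)\big)+B\big(\Phi^*,-\chi_2(-z)\big).
\]
On $\Sigma_0$ we can write
\[
(\Phi^*)^\sharp_-=\mathcal G(z)-f_1^*(z)-f_2^*(-z),\qquad\mathcal G=2g_{f_1^*,+}+2g_{f_2^*(-\cdot),-}.
\]
By \eqref{indent} with $M=N$, the function $\mathcal G$ continues analytically to $|z|<\epsilon v/2$, and $\mathcal G'=\bigO(N/|R|)$. In $\int\chi_1\,d(\mathcal G-f_1^*)$ we can thus indent the contour along the right semicircle of radius $\epsilon v/4$. On the new contour $\chi_1=\bigO(N^{-2})$, so this integral is $\bigO(N^{-1})$. For $|z|\ge\epsilon v$ on $\Sigma_0\cup i\R$ we have $(f_2^*)'(-z)=\bigO(1+|\ln|z/N||)$. Therefore
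\[
B(\Phi^*,\chi_1)=\frac1{2\pi i}\int_{i\R}\chi_1(z)(f_2^*)'(-z)\,dz+\bigO(N^{-1}).
\]
For $\re z>0$ we have $(f_2^*)'(z)=(f_2^*)'(1)+\int_0^\infty(e^{-\xi}-e^{-\xi z})\theta_2^*(\xi)\,d\xi$. By Laplace inversion, $\frac1{2\pi i}\int_{i\R}\chi_1(z)e^{\xi z}dz=(\theta_1-\tilde\theta_1)(\xi)/\xi$, which vanishes at $\xi=0$. Replace $(f_2^*)'(-z)$ by $(f_2^*)'(\delta-z)$, apply Fubini's theorem, and let $\delta\downarrow0$. We get
\[
B(\Phi^*,\chi_1)=-\int_0^\infty(\theta_1-\tilde\theta_1)\,\theta_2^*\,\frac{d\xi}\xi+\bigO(N^{-1}).
\]
The term with $\chi_2$ gives the same expression with the indices exchanged, and the lemma follows by addition.
\end{proof}

\subsection{Conclusion}
Let $Z(\sigma)$ and $\tilde Z(\sigma)$ be the analytic continuations of
\[
\frac1{\Gamma(\sigma)}\int_0^\infty\xi^{\sigma-1}\theta_1\theta_2\,d\xi\qquad\text{and}\qquad\frac1{\Gamma(\sigma)}\int_0^\infty\xi^{\sigma-1}\Big(\tilde\theta_1\tilde\theta_2-\frac{c_1c_2}{\xi^2}\Big)d\xi,\qquad\re\sigma>2.
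\]
Expanding the geometric series in $\theta_1\theta_2$ shows that $e^{-Z'(0)}$ is the product of double gamma functions in $C_F$. The function $\Gamma(\sigma)(Z-\tilde Z)$ is the Mellin transform of an exponentially decaying function that equals $c_1c_2\xi^{-2}+\bigO(\xi)$ at $0$. Its continuation to $-1<\re\sigma<2$ is obtained by subtracting $c_1c_2\xi^{-2}$ under the integral. So the integral in Lemma \ref{lem:pair} equals $Z'(0)-\tilde Z'(0)$. The function $\tilde Z$ is elementary, and
\[
\tilde Z'(0)=c_1e_2+c_2e_1-e_1e_2\ln2-\frac{e_1b_2+e_2b_1}2+\frac{b_1b_2}4.
\]
These terms cancel the corresponding ones in \eqref{Q2} and \eqref{Q3}. Adding \eqref{Q1}, \eqref{Q2}, \eqref{Q3} and Lemma \ref{lem:pair}, we arrive at
\[
Q(\Phi)=-\frac{c^2N^2}{4c_1c_2}+c\Big(\frac{e_1}{c_1}+\frac{e_2}{c_2}\Big)N-Z_0\ln|w|+\sum_k\Big(c_kd_k-\frac{e_k^2}2\Big)\ln\frac c{c_k}-Z'(0)+\bigO(N^{-1}).
\]
Since $|w|=cN/(c_1c_2)$, Theorem \ref{thm:fox} now follows from Lemma \ref{lem:red}. \hfill$\square$

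\end{document}
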